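\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\D{\mathbb{D}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\C{\mathcal{C}}
\def\BB{\mathbf{B}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inte}{int}

\begin{document}
\title{Embedding infinite covering spaces in codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which universal covering spaces embed, compatibly with the covering projection, in the product of the base with the plane. Farrell showed that for the line this happens exactly when the fundamental group is left-orderable. We prove that for the plane it happens exactly when the fundamental group is torsion-free, and that the embedding is then unique up to homotopy through injections. More generally, every regular covering with torsion-free deck group embeds in codimension two.

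The algebraic counterpart is that a natural braid group on countably many strands is torsion-free and contains every countable torsion-free group. As an application, every bundle of closed surfaces of genus at least two over a manifold with non-trivial torsion-free fundamental group is flat on a dense open subset.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{complex} we mean a connected, locally finite simplicial complex, possibly of infinite dimension. Coverings are connected unless we say otherwise, so fundamental groups and fibers of coverings are countable. Let $p\colon E\to B$ be a covering of a complex and let $q\colon M\to B$ be a fiber bundle. An \emph{injection over $B$} is a continuous injective map $f\colon E\to M$ with $q\circ f=p$. It is an \emph{embedding over $B$} if it is a homeomorphism onto its image, which need not be closed.

Farrell~\cite{Farrell} asked when a regular covering admits an injection into $B\times\R$ over $B$, and proved that this is the case if and only if the deck group is left-orderable; see also~\cite{AnelClay}. For universal coverings, we answer the same question with the plane in place of the line.

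\begin{thm}\label{thm:main}
The universal covering of a complex $B$ embeds in $B\times\R^2$ over $B$ if and only if $\pi_1(B)$ is torsion-free. In this case any two injections $\widetilde B\to B\times\R^2$ over $B$ are homotopic through injections over $B$.
\end{thm}

For example, the universal cover of every aspherical smooth manifold carries a complex-valued function that is injective on each orbit of the deck group. Neither half of Theorem~\ref{thm:main} holds for the line. Torsion-free subgroups of finite index in $\mathrm{SL}_3(\Z)$ are not left-orderable~\cite{Witte}, and injections into $B\times\R$ that order a fiber differently are not homotopic through injections.

Existence extends to other coverings.

\begin{thm}\label{thm:general}
Let $p\colon E\to B$ be a covering of a complex. If no permutation in the monodromy group of $p$ has a finite cycle of length greater than one, then $E$ embeds in $B\times\R^2$ over $B$. In particular, this holds for every regular covering with torsion-free deck group.
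\end{thm}

For a non-trivial countable group $G$, let $c(G)$ be the least $k$ such that every regular covering $E\to B$ of a complex with deck group $G$ admits an injection into $B\times\R^k$ over $B$. Set $c(G)=\infty$ if there is no such $k$. One might expect the conditions $c(G)\leq k$ to form a hierarchy of weaker and weaker forms of orderability. There is no such hierarchy.

\begin{corollary}\label{cor:trichotomy}
We have $c(G)=1$ if $G$ is left-orderable, $c(G)=2$ if $G$ is torsion-free but not left-orderable, and $c(G)=\infty$ if $G$ has torsion.
\end{corollary}

Behind these results is a group $\BB_\N$ of braids on countably many strands. An element of $\BB_\N$ consists of a permutation $g$ of $\N$ and, for each finite $S\subseteq\N$, an ordinary braid from $S$ to $g(S)$ that induces $g|_S$. These braids are required to be compatible with erasing strands; see Section~\ref{sec:monodromy}.

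\begin{thm}\label{thm:universal}
A countable group embeds in $\BB_\N$ if and only if it is torsion-free.
\end{thm}

Thus $\BB_\N$ is not left-orderable, although the braid groups on finitely many strands are~\cite{Dehornoy}.

When the base is a surface, infinite coverings need no hypothesis on the monodromy.

\begin{prop}\label{prop:surfaces}
Every infinite-sheeted covering of a surface $B$ embeds in $B\times\R^2$ over $B$.
\end{prop}

The finite-sheeted counterpart of Proposition~\ref{prop:surfaces} is a special case of~\cite[Problem~1.1]{Melikhov}. Our method does not decide it.

\begin{question}
Does every finite covering of a closed orientable surface $B$ embed in $B\times\R^2$ over $B$?
\end{question}

\subsection*{Application: surface bundles are flat on dense open sets}

Morita~\cite{Morita} constructed surface bundles over closed aspherical manifolds that have no flat connection. Chen and Salter~\cite{ChenSalter} showed that the universal family of surfaces of genus at least four has no section over any finite covering of moduli space. Our proof also applies to non-trivial surface bundles, and it shows that infinite coverings behave quite differently.

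\begin{thm}\label{thm:flat}
Let $B$ be a connected smooth manifold with non-trivial torsion-free fundamental group. Let $M\to B$ be a smooth bundle whose fiber is a closed orientable surface of genus at least two. Then some dense open subset of $M$ is diffeomorphic over $B$ to $\widetilde B\times\R^2$.
\end{thm}

On this open set, the leaves $\widetilde B\times\{z\}$ define a flat connection whose parallel transport exists along every path in $B$. Theorem~\ref{thm:flat} applies to Morita's examples and to the moduli spaces of curves with a level structure of level at least three.

\subsection*{Relation to finite coverings, Brunnian braids and left-orders}

The problem of embedding coverings in trivial bundles was studied by Hansen~\cite{Hansen1,Hansen2}, Duvall and Husch~\cite{DuvallHusch} and Petersen~\cite{Petersen}, and more recently by Melikhov~\cite{Melikhov} and Kolay~\cite{Kolay}. Hansen proved that an $n$-sheeted covering embeds in $B\times\R^2$ over $B$ if and only if its monodromy lifts to the braid group on $n$ strands. Proposition~\ref{prop:plane} extends this criterion to infinitely many sheets.

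For infinite coverings, the standard source of injections is the suspension of an action of the deck group on the line or the plane. We know of no earlier criterion in codimension two for such coverings, nor of a published conjecture as to what it should be. Our construction uses no action on the plane. In Section~\ref{sec:tame} we observe that if one asks the embedding to be tame, the answer is again left-orderability. So the embeddings of Theorem~\ref{thm:main} are necessarily wild whenever Farrell's theorem does not apply.

The proof has two ingredients, and both have precedents. The first is that compatible pure braids on the proper subsets of a finite set come from a pure braid on the whole set (Lemma~\ref{lem:filling}). Statements of this kind belong to the simplicial theory of Brunnian braids of Berrick, Cohen, Wong and Wu~\cite{BCWW}; see also~\cite{BMVW,BVW}. They are closely related to the higher Blakers--Massey theorem~\cite{Goodwillie}. The second is that a free action on sets of strands removes the obstructions to lifting. Gon\c{c}alves, Guaschi and Ocampo~\cite{GGO} used this for pairs and triples of strands, and Beck and Marin~\cite{BeckMarin} for pairs, to embed finite groups in virtually nilpotent quotients of braid groups. Our observation is that the two ingredients combine for all numbers of strands at once, with no passage to a nilpotent quotient.

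\subsection*{Organization}
Section~\ref{sec:algebra} contains an algebraic existence and uniqueness statement for groupoids. In Section~\ref{sec:monodromy} we apply it to braids and prove all of the results above except Theorem~\ref{thm:flat}, assuming two lemmas. The lemma on braids is proved in Section~\ref{sec:filling}. The lemma that turns injections into embeddings is proved in Section~\ref{sec:tubes}, together with Theorem~\ref{thm:flat}. Section~\ref{sec:tame} treats tame injections.

\section{Existence and uniqueness of sections for groupoids with restrictions}\label{sec:algebra}

The following definition records the formal properties of erasing strands from braids. Morphisms, and later paths, are composed from right to left.

\begin{definition}
Let $X$ be a set. A \emph{groupoid with restrictions} on $X$ is a groupoid whose objects are the non-empty finite subsets of $X$, with the following extra structure. Each morphism $a\colon S\to S'$ has an underlying bijection $s\mapsto a(s)$ from $S$ to $S'$, which depends functorially on $a$. For each non-empty $T\subseteq S$ there is a morphism $a|_T\colon T\to a(T)$, whose underlying bijection is the restriction of that of $a$. We require
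\[a|_S=a,\qquad (a|_T)|_U=a|_U,\qquad (a'a)|_T=a'|_{a(T)}\;a|_T.\]
A \emph{map} $\Pi\colon\B\to\A$ of groupoids with restrictions is a functor that is the identity on objects and preserves underlying bijections and restrictions. A \emph{section} of $\Pi$ is a map $\sigma\colon\A\to\B$ with $\Pi\sigma=\mathrm{id}$.
\end{definition}

The third identity implies that identities restrict to identities and inverses to inverses. We call the groups $\Aut_\A(S)$ the \emph{vertex groups} of $\A$.

\begin{definition}
A map $\Pi\colon\B\to\A$ \emph{has fillers} if the following holds for every morphism $a\colon S\to S'$ of $\A$. Suppose that for all non-empty $T\subsetneq S$ we are given morphisms $b_T$ of $\B$, with $\Pi(b_T)=a|_T$ and $b_T|_U=b_U$ for $U\subseteq T$. Then there is a morphism $b$ with $\Pi(b)=a$ and $b|_T=b_T$ for all these $T$.
\end{definition}

Two sections $\sigma$ and $\sigma'$ are \emph{conjugate} if there are $u_S\in\Aut_\B(S)$, for all $S$, such that
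\[\Pi(u_S)=\mathrm{id}_S,\qquad u_S|_T=u_T,\qquad \sigma'(a)\,u_S=u_{S'}\,\sigma(a)\quad\text{for all }a\colon S\to S'.\]

\begin{prop}\label{prop:sections}
Let $\Pi\colon\B\to\A$ have fillers. If all vertex groups of $\A$ are free, then $\Pi$ has a section. If all vertex groups of $\A$ are trivial, then any two sections are conjugate.
\end{prop}

\begin{proof}
We begin with existence. Let $\A_k$ be the full subgroupoid of $\A$ on the sets of size $k$. Suppose that $\sigma$ has been defined on all $\A_j$ with $j<k$, as a functor that commutes with restrictions and satisfies $\Pi\sigma=\mathrm{id}$. Call a morphism $b\colon S\to S'$ of $\B$ with $|S|=k$ \emph{good} if
\[b|_T=\sigma\bigl(\Pi(b)|_T\bigr)\quad\text{for all non-empty }T\subsetneq S.\]
Identities are good, and so are composites and inverses of good morphisms. Every morphism $a$ of $\A_k$ has a good preimage, namely a filler for the family $b_T=\sigma(a|_T)$.

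In each connected component of $\A_k$ choose an object $S_0$. For each object $S$ of that component, choose a morphism $t_S\colon S_0\to S$ and a good preimage $\tau_S$ of $t_S$. The good automorphisms of $S_0$ form a group that surjects onto the free group $\Aut_\A(S_0)$. Let $\lambda$ be a homomorphism that splits this surjection. For $a\colon S\to S'$ in the component, put
\[\sigma(a)=\tau_{S'}\;\lambda\bigl(t_{S'}^{-1}a\,t_S\bigr)\;\tau_S^{-1}.\]
This defines a functor on $\A_k$ with $\Pi\sigma=\mathrm{id}$. Its values are good, which says that it commutes with restrictions. Induction on $k$ gives a section.

Now suppose that the vertex groups are trivial, and let $\sigma$ and $\sigma'$ be sections. Assume that elements $u_T$ with the three required properties have been found for $|T|<k$. Keep the notation $S_0$ and $t_S$. Let $u_{S_0}$ be a filler over $\mathrm{id}_{S_0}$ for the family $(u_T)_{T\subsetneq S_0}$, and put
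\[u_S=\sigma'(t_S)\,u_{S_0}\,\sigma(t_S)^{-1}.\]
Then $\Pi(u_S)=\mathrm{id}_S$. Since the vertex groups are trivial, $t_{S_0}$ is the identity and $a\,t_S=t_{S'}$ for every $a\colon S\to S'$. Hence $\sigma'(a)u_S=u_{S'}\sigma(a)$. Finally, let $T=t_S(T_0)$ be a non-empty proper subset of $S$. The inductive hypothesis gives
\[u_S|_T=\sigma'(t_S|_{T_0})\,u_{T_0}\,\sigma(t_S|_{T_0})^{-1}=u_T.\qedhere\]
\end{proof}

\section{Braid monodromy for infinite coverings}\label{sec:monodromy}

We call a bundle $q\colon M\to B$ over a complex \emph{admissible} in two cases: if it is the product $B\times\R^2$, or if its fiber is a closed orientable surface of genus at least two and its structure group consists of diffeomorphisms. Fix an admissible bundle $q$, a covering $p\colon E\to B$ and a vertex $b_0\in B$. Put
\[G=\pi_1(B,b_0),\qquad X=p^{-1}(b_0),\qquad\Sigma=q^{-1}(b_0).\]
The group $G$ acts on $X$ by monodromy. Fix an injective map $\iota\colon X\to\Sigma$.

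For $S\subseteq X$ let $C_S$ be the space of injective maps $S\to\Sigma$, with the topology of pointwise convergence and the base point $\iota|_S$. For finite $S$ let $P_S=\pi_1(C_S)$ be the pure braid group. We use the following results of Fadell and Neuwirth~\cite{FN}. For finite sets $T\subseteq S$, the restriction $C_S\to C_T$ is a fiber bundle with connected fibers, and $C_S$ is connected and aspherical. For $s\notin T$ there is an exact sequence
\begin{equation}\label{eq:FN}
1\to\pi_1\bigl(\Sigma\setminus\iota(T),\iota(s)\bigr)\to P_{T\cup\{s\}}\to P_T\to1,
\end{equation}
natural in $T$. Moreover, Artin's braid groups are torsion-free.

\subsection*{The braid groupoid of a bundle}
Let $E_k$ be the space of $k$-element subsets of fibers of $p$. It is a possibly disconnected covering of $B$. Let $\C_k\to E_k$ be the bundle whose fiber over $S\subseteq p^{-1}(b)$ is the space of injective maps $S\to q^{-1}(b)$.

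We define two groupoids with restrictions on $X$. Let $S,S'\subseteq X$ have $k$ elements.
\begin{itemize}
\item A morphism $S\to S'$ of $\A$ is a homotopy class of paths from $S$ to $S'$ in $E_k$. Equivalently, it is a pair $(g,S)$ with $g\in G$ and $gS=S'$.
\item A morphism $S\to S'$ of $\B$ is a homotopy class of paths from $\iota|_S$ to $\iota|_{S'}$ in $\C_k$.
\end{itemize}
In both cases a path consists of $k$ strands. Following the strands gives the underlying bijection, and erasing strands gives the restrictions. The projections $\C_k\to E_k$ define a map $\Pi\colon\B\to\A$. It is surjective on morphisms because each $C_S$ is connected. The vertex groups of $\A$ are the stabilizers in $G$ of the non-empty finite subsets of $X$.

The kernel of $\Aut_\B(S)\to\Aut_\A(S)$ is the image of $P_S$, and $P_S$ maps injectively. For $M=B\times\R^2$ this holds because $\C_k$ becomes a product over the finite covering of $E_k$ on which the $k$ points are numbered. For fibers of genus at least two, the kernel of $P_S\to\pi_1(\C_k)$ is the image of $\pi_2(E_k)$, which is central in $P_S$. By~\eqref{eq:FN}, the group $P_S$ is an iterated extension of groups with trivial center, so its center is trivial. From now on we identify $P_S$ with the kernel of $\Aut_\B(S)\to\Aut_\A(S)$.

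We need two topological lemmas, which are proved in Sections~\ref{sec:filling} and~\ref{sec:tubes}.

\begin{lemma}\label{lem:filling}
Let $S\subseteq X$ be finite. Suppose that for all non-empty $T\subsetneq S$ we are given $\beta_T\in P_T$, with $\beta_T|_U=\beta_U$ for $U\subseteq T$. Then there is $\beta\in P_S$ with $\beta|_T=\beta_T$ for all these $T$.
\end{lemma}

\begin{lemma}\label{lem:tubes}
Suppose that there is an injection $E\to M$ over $B$. Then there are an embedding $f\colon E\to M$ over $B$ and an open set $U\subseteq M$ such that $f$ extends to a homeomorphism over $B$ from $f^*T_vM$ onto $U$. Here $T_vM$ is the vertical tangent bundle, and $E$ is the zero section of $f^*T_vM$.

If $X$ is infinite, then $U$ can be taken to be dense. If $q$ is a smooth bundle over a smooth manifold, then the homeomorphism can in addition be taken to be a diffeomorphism.
\end{lemma}

\begin{corollary}\label{cor:fillers}
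The map $\Pi\colon\B\to\A$ has fillers.
\end{corollary}

\begin{proof}
Given $a$ and a compatible family $(b_T)$, choose any $b'$ with $\Pi(b')=a$. The elements $\beta_T=(b'|_T)^{-1}b_T$ lie in $P_T$ and satisfy $\beta_T|_U=\beta_U$. Take $\beta$ as in Lemma~\ref{lem:filling}. Then $b=b'\beta$ is a filler.
\end{proof}

Next we pass from sections of $\Pi$ to injections.

\begin{prop}\label{prop:realization}
There is an injection $E\to M$ over $B$ if and only if $\Pi$ has a section. If any two sections of $\Pi$ are conjugate, then any two injections are homotopic through injections over $B$.
\end{prop}

\begin{proof}
Let $\C\to B$ be the bundle whose fiber over $b$ is the space of injective maps $p^{-1}(b)\to q^{-1}(b)$, with the topology of pointwise convergence. Its fiber over $b_0$ is $C_X$. Its continuous sections are exactly the injections $E\to M$ over $B$.

Exhaust $X$ by finite sets $S_1\subseteq S_2\subseteq\cdots$. Then $C_X$ is the inverse limit of the tower of fibrations $(C_{S_n})$. For such a tower there are exact sequences
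\[*\to{\varprojlim}^1\,\pi_{i+1}(C_{S_n})\to\pi_i(C_X)\to\varprojlim\pi_i(C_{S_n})\to *\]
for all $i\geq0$; see~\cite[Theorem~IX.3.1]{BK}. The maps in our towers of homotopy groups are surjective, so the ${\varprojlim}^1$ terms vanish. Thus $C_X$ is path-connected, $\pi_1(C_X)=\varprojlim P_S$, and the higher homotopy groups of $C_X$ vanish.

Let $\BB$ be the group of pairs $(g,(b_S))$, where $g\in G$, the index $S$ runs over the non-empty finite subsets of $X$, and the $b_S$ are morphisms of $\B$ with $\Pi(b_S)=(g,S)$ and $b_S|_T=b_T$. The product is
\[(g',(b'_S))\cdot(g,(b_S))=(g'g,(b'_{gS}\,b_S)).\]
The kernel of $\BB\to G$ is $\varprojlim P_S$. Sections of $\Pi$ are the same as homomorphic splittings of $\BB\to G$. Two sections are conjugate exactly when the splittings are conjugate by an element of the kernel.

Erasing strands defines a homomorphism $\pi_1(\C,\iota)\to\BB$ over $G$. It takes $\pi_1(C_X)$ isomorphically to $\varprojlim P_S$. So $\pi_1(C_X)$ injects into $\pi_1(\C,\iota)$, and the exact sequence of the bundle $\C$ shows that $\pi_1(\C,\iota)\cong\BB$.

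The rest is obstruction theory for a bundle with connected, aspherical, $\pi_1$-injective fiber. A section of $\C$ can be homotoped through sections until it takes the value $\iota$ at $b_0$, and it then induces a splitting. Conversely, suppose that a splitting is given. Choose a section over a maximal tree of $B$, with value $\iota$ at $b_0$. Extend it over each remaining edge so that the corresponding loop represents the element prescribed by the splitting. The obstruction to extending over a $2$-simplex is an element of $\pi_1(C_X)$ that is trivial in $\pi_1(\C,\iota)$, so it vanishes. There are no obstructions on simplices of higher dimension.

Finally, suppose that two sections induce splittings that are conjugate by $u\in\pi_1(C_X)$. Homotope one of them so that its value at $b_0$ travels around $u$. Afterwards the two splittings are equal. By $\pi_1$-injectivity of the fiber, the sections are then homotopic through sections over the $1$-skeleton. This homotopy extends over $B$ because the fiber is aspherical.
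\end{proof}

\begin{thm}\label{thm:precise}
Let $q\colon M\to B$ be admissible, and let $p\colon E\to B$ be a covering with fiber $X$. If the stabilizer in $\pi_1(B)$ of every non-empty finite subset of $X$ is free, then $E$ embeds in $M$ over $B$. If all these stabilizers are trivial, then any two injections $E\to M$ over $B$ are homotopic through injections over $B$.
\end{thm}

\begin{proof}
By Corollary~\ref{cor:fillers}, we may apply Proposition~\ref{prop:sections} to $\Pi$. Now use Proposition~\ref{prop:realization} and Lemma~\ref{lem:tubes}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:surfaces}]
The stabilizer of a non-empty finite subset of $X$ has a subgroup of finite index that fixes a point of $X$. Since $X$ is an infinite transitive $G$-set, the stabilizer has infinite index in $G$. It is therefore the fundamental group of a non-compact surface, and so it is free. Apply Theorem~\ref{thm:precise}.
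\end{proof}

\subsection*{Braids in the plane}
Let $X$ be any countable set, with an injective map $\iota\colon X\to\R^2$. We use two more groupoids with restrictions on $X$. The morphisms $S\to S'$ of $\mathrm{Bij}_X$ are the bijections. Those of $\mathrm{Br}_X$ are the ordinary braids from $\iota(S)$ to $\iota(S')$, that is, homotopy classes of paths in the unordered configuration space of the plane. The map $\mathrm{Br}_X\to\mathrm{Bij}_X$ is surjective on morphisms, and its kernels are the pure braid groups $P_S$. So it has fillers, by the proof of Corollary~\ref{cor:fillers}.

Let $\BB_X$ be the group of pairs $(g,(b_S))$, where $g\in\Sym(X)$ and the $b_S\colon S\to g(S)$ are morphisms of $\mathrm{Br}_X$ that induce $g|_S$ and satisfy $b_S|_T=b_T$. The product is as in the proof of Proposition~\ref{prop:realization}. For $X=\N$ we take $\iota(n)=(n,0)$.

\begin{prop}\label{prop:plane}
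Let $X$ be a countable set.
\begin{enumerate}[(i)]
\item\label{it:tf} The group $\BB_X$ is torsion-free.
\item\label{it:lift} Let $Q\leq\Sym(X)$. If no element of $Q$ has a finite cycle of length greater than one, then the inclusion of $Q$ lifts to a homomorphism $Q\to\BB_X$.
\item\label{it:hansen} A covering $E\to B$ with fiber $X$ embeds in $B\times\R^2$ over $B$ if and only if its monodromy $\pi_1(B)\to\Sym(X)$ lifts to $\BB_X$.
\end{enumerate}
\end{prop}

\begin{proof}
\eqref{it:tf} Let $(g,(b_S))$ have finite order. Every finite subset of $X$ lies in a finite $g$-invariant set $S$. For such $S$, the braid $b_S$ is an element of finite order in an Artin braid group, so it is trivial. Hence $g$ and all the $b_T$ are trivial.

\eqref{it:lift} The restrictions of elements of $Q$ to finite sets form a subgroupoid $\A_Q$ of $\mathrm{Bij}_X$ that is closed under restriction. An element of $Q$ that preserves a finite set fixes it pointwise, so the vertex groups of $\A_Q$ are trivial. The map from the preimage of $\A_Q$ in $\mathrm{Br}_X$ to $\A_Q$ has fillers. By Proposition~\ref{prop:sections} it has a section $\sigma$. The required homomorphism is $g\mapsto(g,(\sigma(g|_S))_S)$.

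\eqref{it:hansen} Take $M=B\times\R^2$. Once its strands are numbered, a path in $\C_k$ is a pair consisting of a path in $E_k$ and a path of $k$ distinct points in the plane, and the same holds for homotopies. So $\B$ is the fiber product of $\A$ and $\mathrm{Br}_X$ over $\mathrm{Bij}_X$. Sections of $\Pi$ are therefore the same as lifts of the monodromy to $\BB_X$. Apply Proposition~\ref{prop:realization} and Lemma~\ref{lem:tubes}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The group $G=\pi_1(B)$ acts freely on the fiber $X$ of the universal covering. Suppose that $G$ is torsion-free. The stabilizer of a non-empty finite subset of $X$ is finite, hence trivial. So Theorem~\ref{thm:precise} gives existence and uniqueness.

Conversely, suppose that $\widetilde B$ embeds. By Proposition~\ref{prop:plane}\eqref{it:hansen}, the injective homomorphism $G\to\Sym(X)$ lifts to $\BB_X$. So $G$ is torsion-free by Proposition~\ref{prop:plane}\eqref{it:tf}.
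\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The first statement follows from parts~\eqref{it:lift} and~\eqref{it:hansen} of Proposition~\ref{prop:plane}. The monodromy group of a regular covering is isomorphic to the deck group and acts freely on the fiber. An element with a finite cycle then has finite order, and the second statement follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Subgroups of $\BB_\N$ are torsion-free by Proposition~\ref{prop:plane}\eqref{it:tf}. A countable torsion-free group acts freely on $\N$, so it embeds in $\BB_\N$ by Proposition~\ref{prop:plane}\eqref{it:lift}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:trichotomy}]
Every countable CW complex is homotopy equivalent to a locally finite simplicial complex~\cite[Theorem~13]{Whitehead}. So there is an aspherical complex $B$ with fundamental group $G$. The first two cases follow from Farrell's theorem and Theorem~\ref{thm:general}.

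The third case is the usual Borsuk--Ulam argument. Let $H\leq G$ have prime order $\ell$, and suppose that $\widetilde B$ injects into $B\times\R^k$ over $B$. Restricting to $H$-orbits gives an $H$-equivariant map from $\widetilde B$ to the manifold $Y$ of injective maps $H\to\R^k$. The group $H$ acts freely on $Y$. Hence the identity of the classifying space $\widetilde B/H$ factors up to homotopy through the finite-dimensional manifold $Y/H$. This is impossible, since $H^i(H;\Z/\ell)\neq0$ for all $i$.
\end{proof}

\section{Recovering a pure braid from its proper subbraids}\label{sec:filling}

In this section we prove Lemma~\ref{lem:filling}. We reduce it to a statement about free groups, to which the following version of Moore's argument for filling horns in simplicial groups applies.

\begin{lemma}\label{lem:moore}
Let $e_1,\dots,e_m$ be commuting idempotent endomorphisms of a group $N$. Let $w_1,\dots,w_m\in N$ satisfy $e_i(w_i)=w_i$ and $e_i(w_j)=e_j(w_i)$ for all $i,j$. Then there is $y\in N$ with $e_i(y)=w_i$ for all $i$.
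\end{lemma}

\begin{proof}
Put $y_0=1$ and $y_j=y_{j-1}\,e_j(y_{j-1})^{-1}\,w_j$. We claim that $e_i(y_j)=w_i$ for $i\leq j$. For $i=j$ this follows from $e_j^2=e_j$ and $e_j(w_j)=w_j$. For $i<j$, induction on $j$ gives
\[e_i(y_j)=w_i\;e_j(w_i)^{-1}\,e_i(w_j)=w_i.\]
Take $y=y_m$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:filling}]
We identify $S$ with $\iota(S)\subseteq\Sigma$. There is nothing to prove if $|S|=1$. Otherwise write $S=R\sqcup\{s\}$ with $R\neq\emptyset$.

Choose $\alpha\in P_S$ with $\alpha|_R=\beta_R$. Replacing each $\beta_T$ by $(\alpha|_T)^{-1}\beta_T$, we may assume that $\beta_T=1$ for all $T\subseteq R$. For $T\subseteq R$, including $T=\emptyset$, put $F_T=\pi_1(\Sigma\setminus T,s)$. By~\eqref{eq:FN}, the element $y_T=\beta_{T\cup\{s\}}$ lies in $F_T$ for every $T\subsetneq R$. These elements are compatible under the maps $F_T\to F_U$ that fill in punctures. It suffices to find $y\in F_R$ with image $y_T$ in $F_T$ for all $T\subsetneq R$, because we can then take $\beta=y$.

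The map $F_R\to F_\emptyset=\pi_1(\Sigma,s)$ is surjective. So we may divide once more and assume that $y_\emptyset=1$. Then $y_T$ lies in
\[N_T=\ker(F_T\to F_\emptyset)=\pi_1\bigl(\widetilde\Sigma\setminus\widetilde T\bigr),\]
where $\widetilde\Sigma$ is the universal cover of $\Sigma$ and $\widetilde T$ is the preimage of $T$.

The surface $\widetilde\Sigma$ is a plane, and $\widetilde R$ is a closed discrete subset of it. Hence $N_R$ has a free basis consisting of one meridian $x_z$ for each $z\in\widetilde R$. By van Kampen's theorem, $N_T$ is the quotient of $N_R$ by the relations $x_z=1$ for $z\notin\widetilde T$. We identify $N_T$ with the subgroup of $N_R$ generated by the $x_z$ with $z\in\widetilde T$.

For $t\in R$ let $e_t$ be the endomorphism of $N_R$ that kills the $x_z$ with $z$ above $t$ and fixes the other basis elements. The $e_t$ are commuting idempotents. Put $w_t=y_{R\setminus\{t\}}$. Then $e_t(w_t)=w_t$, and for $t\neq u$ we have
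\[e_u(w_t)=y_{R\setminus\{t,u\}}=e_t(w_u).\]
Lemma~\ref{lem:moore} gives $y\in N_R$ with image $y_{R\setminus\{t\}}$ for every $t\in R$. Every proper subset of $R$ lies in some $R\setminus\{t\}$, so $y$ is as required.
\end{proof}

\section{From injections to tubular neighborhoods}\label{sec:tubes}

In this section we prove Lemma~\ref{lem:tubes} and Theorem~\ref{thm:flat}. We modify a given injection infinitely often, in such a way that each compact subset of $E$ is affected only finitely often. The limit is then again continuous, and it is injective because any two points eventually stay fixed.

\subsection{Proof of Lemma~\ref{lem:tubes}}
Choose a continuous family of complete Riemannian metrics on the fibers of $q$. Let $D(x,r)$ be the closed disk of radius $r\geq0$ about $x$ in its fiber. Choose a continuous function $R\colon M\to(0,\infty)$ that is smaller than the injectivity radius. In the smooth case, the metrics and all cut-off functions below are taken to be smooth.

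Fix compact sets $\emptyset=K_0\subseteq K_1\subseteq\cdots$ with $K_n\subseteq\inte K_{n+1}$ and union $E$. Fix a smooth function $\chi\colon\R\to[0,1]$ with $\chi=1$ on $(-\infty,\frac12]$, with $\chi=0$ on $[2,\infty)$, and with $\sup|\chi'|<1$.

A \emph{state} is a pair $(f,r)$ of the following kind. The map $f\colon E\to M$ is an injection over $B$. The function $r\colon E\to[0,\infty)$ is continuous and compactly supported, and $r<R\circ f$. The disks $D(f(e),r(e))$, for $e\in E$, are pairwise disjoint. Thus $(f,0)$ is a state for every injection $f$.

Let $(f,r)$ be a state and let $L\subseteq E$ be compact. The pairs of distinct points of $L$ in a common fiber of $p$ form a compact set, because $p$ is a covering. So there is $\varepsilon>0$ such that $r+3\varepsilon<R\circ f$ on $L$ and the disks
\begin{equation}\label{eq:disks}
D_e=D\bigl(f(e),r(e)+3\varepsilon\bigr),\qquad e\in L,
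\end{equation}
are pairwise disjoint. The map $(e,z)\mapsto\exp_{f(e)}(z)$ identifies a closed disk bundle over $L$ with the union of the $D_e$. It identifies the open disk bundle over $\inte L$ with an open subset of $M$. We use $(e,z)$ as coordinates. A map defined in these coordinates extends continuously by the identity, provided that it is the identity near each $\partial D_e$ and for all $e$ outside a compact subset of $\inte L$.

\subsubsection*{Smoothing}
This step is only needed in the smooth case. Let $f$ be an injection that is smooth near $K_{n-1}$. Take $r=0$, $L=K_{n+1}$ and $\varepsilon$ as in~\eqref{eq:disks}. We view $f$ as a section of the smooth bundle $p^*M\to E$. By relative smooth approximation of sections~\cite[\S6.7]{Steenrod}, there is a continuous section $v$ of $f^*T_vM$ with the following properties:
\begin{itemize}
\item $|v|\leq\varepsilon$, and $v$ has compact support in $\inte L$;
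\item $v=0$ on $K_{n-1}$;
\item the map $e\mapsto\exp_{f(e)}(v(e))$ is smooth near $K_n$.
\end{itemize}
The formula
\[h(e,z)=\bigl(e,\;z+\chi(|z|/\varepsilon)\,v(e)\bigr)\]
defines a homeomorphism of $M$ over $B$, because the perturbation has Lipschitz constant less than one in $z$. The injection $h\circ f$ agrees with $f$ on $K_{n-1}$ and is smooth near $K_n$. We do this for $n=1,2,\dots$ and obtain a smooth injection in the limit.

\subsubsection*{Opening the tubes}
Let $f_0$ be an injection, smooth in the smooth case, and put $r_0=0$ and $L_0=\emptyset$. Let $O_1,O_2,\dots$ be a basis of non-empty open subsets of $M$. We construct states $(f_n,r_n)$ and compact sets $L_n\supseteq K_n$ such that
\begin{enumerate}[(a)]
\item\label{it:pos} $r_n>0$ on $L_n$, and $L_n\cup\supp r_n\subseteq L_{n+1}$;
\item\label{it:stable} $f_{n+1}=f_n$ on $L_n\cup\supp r_n$, and $r_{n+1}\geq r_n$ with equality on $L_n$;
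\item\label{it:dense} if $X$ is infinite and $n\geq1$, then $O_n$ meets $D(f_n(e),r_n(e))$ for some $e\in L_n$.
\end{enumerate}
Suppose that $(f_n,r_n)$ and $L_n$ are given. Put $A=L_n\cup\supp r_n$. Let $Z$ be the union of the disks $D(f_n(e),r_n(e))$ with $e\in A$. This is a compact set.

If $X$ is finite or $O_{n+1}$ meets $Z$, put $f=f_n$ and $L_{n+1}=A\cup K_{n+1}$. Otherwise pick $y\in O_{n+1}$, and pick $e_0\notin A$ with $p(e_0)=q(y)$. The set $Z$ meets the fiber of $y$ in finitely many disjoint disks and points. Their complement is connected and contains both $y$ and $f_n(e_0)$. So there is a compactly supported vector field on this complement whose time-one map takes $f_n(e_0)$ to $y$. Using a local trivialization and a cut-off function on $B$, extend it to a vertical vector field on $M$ whose support is compact and misses $Z$. Let $H$ be the time-one map. Put $f=H\circ f_n$ and $L_{n+1}=A\cup K_{n+1}\cup\{e_0\}$. In both cases $(f,r_n)$ is a state, and $f=f_n$ on $A$.

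Choose a compact set $L$ with $L_{n+1}\subseteq\inte L$, and choose $\varepsilon$ as in~\eqref{eq:disks} for $(f,r_n)$. The compact set $L_{n+1}\cap r_n^{-1}(0)$ is disjoint from $L_n$. So there is a function $\varphi\colon E\to[0,1]$ that is positive on this set, vanishes on $L_n$, and has compact support in $\inte L$. Put $r_{n+1}=r_n+\varepsilon\varphi$.

For $e\in L$ and $r_n(e)<|z|\leq r_n(e)+3\varepsilon$, define
\[h(e,z)=\left(e,\;z+\varepsilon\,\varphi(e)\,\chi\Bigl(\frac{|z|-r_n(e)}{\varepsilon}\Bigr)\frac{z}{|z|}\right).\]
Since $|\chi'|<1$, this map is strictly increasing along each ray. It pushes the annulus $r_n(e)<|z|\leq r_n(e)+3\varepsilon$ onto the annulus $r_{n+1}(e)<|z|\leq r_n(e)+3\varepsilon$. Extended by the identity, $h$ is continuous and injective on the complement of the disks $D(f(e),r_n(e))$ with $e\in L$. This complement contains $f(E\setminus L)$. Put
\[f_{n+1}=f\ \text{ on }L,\qquad f_{n+1}=h\circ f\ \text{ on }E\setminus L.\]
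If $e$ lies in the frontier of $L$, then $f(e)$ lies outside the compact union of the disks $D_{e'}$ with $e'\in\supp\varphi$. So $f_{n+1}=f$ near $e$. Thus $f_{n+1}$ is continuous, and it is smooth in the smooth case. The disks $D(f(e),r_{n+1}(e))$ with $e\in L$ are pairwise disjoint, and $f_{n+1}$ maps $E\setminus L$ injectively into their complement. Hence $(f_{n+1},r_{n+1})$ is a state, and~\eqref{it:pos}--\eqref{it:dense} hold.

\subsubsection*{The limit}
By~\eqref{it:pos} and~\eqref{it:stable}, the states are eventually constant on each compact set. They converge to an injection $f_\infty$ and a positive function $r_\infty$, and the disks $D(f_\infty(e),r_\infty(e))$ are pairwise disjoint. On the open disk bundle $\{|z|<r_\infty(e)\}$ in $f_\infty^*T_vM$, the exponential map is therefore an injective local homeomorphism. So it is a homeomorphism onto an open set $U$, and a diffeomorphism in the smooth case. In particular, $f_\infty$ is an embedding. Radial rescaling identifies the open disk bundle with $f_\infty^*T_vM$.

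If $X$ is infinite, then each $O_n$ meets the closure of $U$ by~\eqref{it:dense}. So $U$ is dense.\qed

\subsection{Proof of Theorem~\ref{thm:flat}}
Triangulate $B$, and let $p$ be the universal covering. Its fiber $X$ is infinite, and the stabilizers of non-empty finite subsets of $X$ are trivial. By Theorem~\ref{thm:precise} and Lemma~\ref{lem:tubes}, there is a smooth embedding $f\colon\widetilde B\to M$ over $B$ such that $f^*T_vM$ is diffeomorphic over $B$ to a dense open subset of $M$.

It remains to see that the vector bundle $f^*T_vM$ is trivial. The identity component of $\mathrm{Diff}(\Sigma)$ is contractible~\cite{EarleEells}, and $\widetilde B$ is simply connected. Hence $p^*M\cong\widetilde B\times\Sigma$. In this trivialization $f$ is a map $\widetilde B\to\Sigma$, and $f^*T_vM$ is the pullback of $T\Sigma$. The map lifts to the contractible space $\widetilde\Sigma$, so the pullback is trivial.\qed

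\section{Tame injections and left-orders}\label{sec:tame}

We finish by explaining where orderability reappears in codimension two. Let $\D\subseteq\R^2$ be the closed unit disk.

\begin{definition}
An injection $f\colon E\to B\times\D$ over $B$ is \emph{tame} if there is a compact totally disconnected set $K\subseteq\inte\D$ with the following property. Every point of $B$ has a connected, evenly covered neighborhood $V$, and there is a homeomorphism $\phi$ of $V\times\D$ over $V$, such that
\begin{itemize}
\item $\phi$ is the identity on $V\times\partial\D$;
\item $\phi\circ f$ takes each sheet over $V$ to a set $V\times\{x\}$;
\item the points $x$ that occur form a dense subset of $K$.
\end{itemize}
\end{definition}

The next statement is a translation of known facts about mapping class groups into our setting.

\begin{prop}\label{prop:tame}
The universal covering of a complex $B$ admits a tame injection if and only if $G=\pi_1(B)$ is left-orderable.
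\end{prop}

\begin{proof}
Suppose that $f$ is tame. The transition maps between the trivializations $\phi$ are homeomorphisms of $\D$ that fix $\partial\D$ pointwise and preserve $K$. Their classes in the mapping class group of the surface $\D\setminus K$ form a locally constant cocycle. This cocycle defines a homomorphism from $G$ to that mapping class group. The resulting action of $G$ on the space of ends $K$ extends the free monodromy action on the fiber, so the homomorphism is injective. The mapping class group of $\D\setminus K$, with $\partial\D$ fixed pointwise, is left-orderable. This is~\cite[Theorem~A]{Calegari}; a proof by ordering arcs is given in~\cite[Section~8]{FHT}. So $G$ is left-orderable.

Conversely, fix a left-order on $G$ and order $G\times\Q$ lexicographically. This is a countable dense order without endpoints. So it is isomorphic to the set of rational points in the interior of $J=[-\frac12,\frac12]\times\{0\}$. The action of $G$ on $G\times\Q$ then extends to an action on $J$ by increasing homeomorphisms. The orbit $G\times\{0\}$ is free, and each of its points is isolated in it. Hence its closure $K$ contains no interval and is totally disconnected.

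Cone off the action from the two points $(0,\pm\frac12)$, and extend it by the identity. This gives an action of $G$ on $\D$ that fixes $\partial\D$ pointwise. The group of homeomorphisms of $\D$ that fix $\partial\D$ pointwise is contractible, by the Alexander trick. So $(\widetilde B\times\D)/G\to B$ is trivial as a bundle with this structure group. Let $x$ be a point of the free orbit. Under the trivialization, the map $\widetilde B\times\{x\}\to(\widetilde B\times\D)/G$ becomes a tame injection.
\end{proof}

Thus, if $\pi_1(B)$ is torsion-free but not left-orderable, then $\widetilde B$ embeds in $B\times\inte\D$ over $B$, with a tubular neighborhood, but no such embedding is tame.

\end{document}
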